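\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Hidden diffeomorphism invariance of linearized massive gravity\\ on Einstein backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaccard, Maggiore and Mitsou observed that the scalar sector of linearized massive gravity becomes gauge invariant when its non-dynamical fields are eliminated. Their result is exact in Minkowski space. In de~Sitter space it requires a variable that is non-local in time and a restriction on the gauge functions. We show that, in the canonical formulation, the hidden symmetry is the whole group of linearized diffeomorphisms, and that it needs no symmetry of the background. For masses above the Higuchi bound it holds on every globally hyperbolic Einstein spacetime with closed Cauchy surfaces, in a neighborhood of a generic slice. The elimination is local in time, and the kinetic term of the reduced action is non-negative.

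In de~Sitter space we give exactly invariant, time-local variables with Klein-Gordon actions for all helicities. We prove that for helicities $0$ and $\pm1$ no such variable can be built from the metric alone. On backgrounds without Killing vectors the symmetry extends to all orders of perturbation theory in the de~Rham-Gabadadze-Tolley model.
\end{abstract}

\maketitle

\section{Introduction}

A graviton mass breaks the gauge invariance of linearized general relativity. With the Fierz-Pauli (FP) mass term \cite{FP} the theory still has a consistent set of constraints, in flat space and on any Einstein background \cite{Bengtsson,BGKP}. In de~Sitter space it is free of ghosts above the Higuchi bound \cite{Higuchi}. The discovery of its ghost-free non-linear completion by de~Rham, Gabadadze and Tolley (dRGT) \cite{dRGT} renewed the interest in finding variables that isolate the propagating modes.

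In flat space the helicity-0 mode is described by a combination of metric components \cite{DTT,ACM} which coincides with Bardeen's gauge-invariant potential $\Phi$ \cite{Bardeen}. Jaccard, Maggiore and Mitsou \cite{JMM} (see also \cite{Mitsou}) pointed out the consequence: after the non-dynamical fields are eliminated, the massive action is invariant under the diffeomorphisms $\xi_0=A$, $\xi_i=\partial_iC$. They called this a hidden gauge symmetry. Their analysis has several limits. The symmetry is absent in the vector sector. In de~Sitter space their radiative variable contains an integral from an initial time $t_0$, and is invariant only if $A(t_0)=0$. No other background is treated, and the extension to the dRGT model is left open.

In this paper we address each of these points. We use the first-order form of the action \cite{ADM}, in which the extrinsic curvature is an independent field, and we add no St\"uckelberg fields. We will see that all the pure-gauge directions can be eliminated, together with the lapse, the shift and the trace of the momentum. The action of these fields contains no time derivatives and, above the Higuchi bound, defines an invertible elliptic problem on each slice. What remains is an action for the perturbations of the spatial metric and of the shear, taken modulo gauge transformations. The argument does not use a scalar-vector-tensor decomposition, so it applies to anisotropic and inhomogeneous backgrounds. We will also see that the momenta cannot be dispensed with, which explains the two obstacles met in \cite{JMM}.

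Some ingredients have a history. Deser and Waldron \cite{DW} reduced the canonical action in de~Sitter space to five Klein-Gordon (KG) fields, using transformations that interchange coordinates and momenta for the lower helicities (see \cite{Deser14} for flat space). The KG actions that we find are theirs; our concern is the gauge invariance of the variables. Eliminating a potential in favor of its field strength is also the idea behind the dual formulations of the massive graviton \cite{CMU,Zinoviev,BCC}, which are constructed on backgrounds of constant curvature. Integrating out the St\"uckelberg fields covariantly gives an invariant action, but one that contains $\Box^{-1}$ \cite{JMM2}. On general backgrounds, refs.~\cite{Bengtsson,BGKP,BDS,MV} derive the constraints and count the degrees of freedom. To our knowledge, a gauge-invariant reduction that is local in time has not been obtained on such backgrounds.

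The plan is the following. Sect.~\ref{s:setup} introduces the variables and defines the elimination procedure. Sect.~\ref{s:main} carries it out on an Einstein background. Sect.~\ref{s:dS} treats de~Sitter space explicitly and proves the obstruction for the metric formulation. Non-linearities are included in sect.~\ref{s:NL}, and sect.~\ref{s:concl} summarizes the results. Two appendixes contain the analytic details. We work in $d\geq3$ spatial dimensions with signature $(-,+,\ldots,+)$, and all fields are smooth. The background satisfies $R_{\mu\nu}=d\sigma g_{\mu\nu}$, so $\sigma=H^2$ in de~Sitter space. We define
\be
n\equiv d-1,\qquad M^2\equiv m^2-n\sigma ,
\ee
and assume $m^2>0$ and $M^2>0$. The second condition is the Higuchi bound.

\section{Canonical variables and hidden symmetries}\label{s:setup}

\subsection{$(d+1)$ decomposition of the action}

We write the background as $ds^2=-N^2dt^2+g_{ij}dx^idx^j$, with unit normal $\nu=N^{-1}\partial_t$ and extrinsic curvature $K_{ij}=\dot g_{ij}/2N$. The spatial covariant derivative is $D_i$, and $\Delta=D_iD^i$. A prime denotes $N^{-1}\partial_t$, and $dV=N\sqrt g\,dt\,d^dx$. We will need the background equations
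\be\label{bg}
D_jK^{ij}=D^iK,\qquad K'=\frac{\Delta N}{N}-K_{ij}K^{ij}+d\sigma .
\ee
The metric perturbation $h_{\mu\nu}$ consists of $h_{ij}$, with trace $\tau$, of the lapse perturbation $\delta N=N\alpha$, and of the shift $\delta N^i=N\beta^i$. The FP term is
\be\label{Sm}
S_m=-\frac{m^2}{4}\int dV\,(h_{\mu\nu}h^{\mu\nu}-h^2)
=m^2\int dV\Big[\alpha\tau+\frac12\beta_i\beta^i-\frac14(h_{ij}h^{ij}-\tau^2)\Big].
\ee
Let $S_E$ be the quadratic part of $\int\sqrt{-g}\,(R-2\Lambda)$, with $\Lambda=dn\sigma/2$. We call $S_E+S_m$ the \emph{metric action}. It is one half of the action used in \cite{JMM}.

In the first-order formulation we parametrize the momentum as $\pi^{ij}=\sqrt g\,(k^{ij}-kg^{ij})$. The gravitational Lagrangian is then
\be\label{ADM}
N\sqrt g\,\big[\,2(k^{ij}-kg^{ij})K_{ij}-(k_{ij}k^{ij}-k^2)+{}^{(d)}\!R-2\Lambda\,\big],
\ee
and $k_{ij}=K_{ij}$ on the background. Let $\kappa_{ij}=\delta k_{ij}$ and $y_{ij}=\kappa_{ij}-\delta K_{ij}[h]$. Completing the square in \eqref{ADM} gives the \emph{canonical action}
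\be\label{S}
S=S_0+S_m,\qquad S_0=S_E-\int dV\,(y_{ij}y^{ij}-y^2),
\ee
where $y=g^{ij}y_{ij}$. It is equivalent to the metric action, since $y_{ij}=0$ is an algebraic field equation.

We regard $S$ as a functional of $\varphi=(h_{ij},\kappa_{ij},\alpha,\beta_i)$. It is of first order in time derivatives. The lapse and shift enter $S_0$ only through $-\int dV(\alpha\,\cC+\beta^i\cC_i)$, where
\be
\cC=\delta\big(k_{ij}k^{ij}-k^2-{}^{(d)}\!R\big),\qquad
\cC_i=-2\,\delta\big[D^j(k_{ij}-g_{ij}k)\big]
\ee
are the linearized constraints of the massless theory. Finally, the variation of the mean curvature of the metric is
\be\label{dK}
\delta K[h]=\frac12\tau'-K\alpha-\frac1N D_i(N\beta^i).
\ee

\subsection{Gauge transformations}

The action $S_0$ is invariant under $\delta h_{\mu\nu}=\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu$, $\delta y_{ij}=0$. We write $\xi=A\nu+X$, with $X$ tangent to the slices. The fields $(h_{ij},\kappa_{ij},\alpha,\beta^i)$ change by $(s_{ij}[\xi],T_{ij}[\xi],\alpha_\xi,\beta^i_\xi)$, where
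\be\label{gauge}
s_{ij}[\xi]=2AK_{ij}+2D_{(i}X_{j)},\qquad
N\alpha_\xi=\dot A+X^iD_iN,\qquad
N\beta_\xi^i=\dot X^i+AD^iN-ND^iA .
\ee
Here $T_{ij}[\xi]$ is the change of the extrinsic curvature when the slice is displaced by $\xi$, so it contains no time derivative of $\xi$. The mean curvature changes by
\be\label{dxiK}
\delta_\xi K=\Delta A+(d\sigma-K_{ij}K^{ij})A+X^iD_iK .
\ee
The quantities $\cC$ and $\cC_i$ are gauge invariant. We set $s[\xi]=g^{ij}s_{ij}[\xi]$ and, using \eqref{bg}, define
\be\label{defP}
\cD\xi\equiv\delta_\xi K+\frac12K^{ij}s_{ij}[\xi]=(\Delta+d\sigma)A+D_i(K^{ij}X_j),
\qquad P\xi\equiv\big(s_{ij}[\xi],\,\cD\xi\big).
\ee
Note that $\cD\xi$ is the gauge variation of
\be\label{theta}
\vartheta\equiv g^{ij}\kappa_{ij}-\frac12K^{ij}h_{ij}.
\ee

\subsection{Non-dynamical fields}\label{s:def}

We call a linear operator \emph{instantaneous} if it acts on each slice separately and depends smoothly on $t$. It may be non-local in space, as is the inverse Laplacian that enters Bardeen's variables. An operator is \emph{time-local} if it is a polynomial in $\partial_t$ with instantaneous coefficients. A change of variables is \emph{admissible} if both it and its inverse are time-local.

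A set of fields $w$ is \emph{non-dynamical} if the Hessian of the action with respect to $w$ has a time-local inverse. This covers both ordinary auxiliary fields and Lagrange multipliers paired with the variables that they fix. If $I$ denotes the other fields, the equations for $w$ have a unique solution $w_*(I)$, which is time-local and needs no initial data. Completing the square,
\be\label{split}
S[I,w]=S_{\rm red}[I]+S[0,w-w_*(I)] .
\ee
A class of gauge transformations is a \emph{hidden symmetry} if there are admissible variables $(I,w)$ with $w$ non-dynamical and $I$ invariant. A gauge transformation then only shifts $w$. It changes $S$ but not $S_{\rm red}$, which is the property found in flat space in \cite{JMM}.

\section{Elimination of the non-dynamical fields on an Einstein background}\label{s:main}

\subsection{Regular slices}

In this section the spacetime is globally hyperbolic, and its Cauchy surfaces are connected and closed (compact, without boundary). We use the theorem on Killing initial data \cite{Moncrief,BC}: in such an Einstein spacetime, restriction to a Cauchy surface is a bijection between the Killing vectors and the pairs $\xi=(A,X)$ with $s_{ij}[\xi]=T_{ij}[\xi]=0$. In particular, Killing vectors lie in $\ker P$.

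We call a spacelike Cauchy surface \emph{regular} if $K$ does not vanish identically on it and $\ker P$ contains only Killing vectors. This is a condition on the choice of slice and not on the spacetime. Indeed, we prove in app.~\ref{a:generic} that the regular slices always form an open and dense set in the $C^\infty$ topology.

Regularity is often easy to check. Suppose that $K$ is a non-zero constant with $K^2\geq d^2\sigma$. If $P\xi=0$, then $\Delta A=(K_{ij}K^{ij}-d\sigma)A$ with a non-negative coefficient, so $A$ is constant. Integrating $s[\xi]=0$ over the slice gives $A=0$. The slice is therefore regular whenever all Killing vectors of $g_{ij}$ preserve $K_{ij}$. This includes the Kasner and flat de~Sitter slices on a torus, and all such slices with no spatial Killing vector.

From now on we consider a slab of spacetime foliated by regular slices.

\subsection{Gauge-invariant variables}\label{s:inv}

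The fields that we will eliminate form the space $\cW$ of configurations
\be\label{W}
h_{ij}=s_{ij}[\xi],\qquad \kappa_{ij}=T_{ij}[\xi]+fg_{ij},\qquad \alpha,\ \beta_i\ \text{arbitrary}.
\ee
This space contains every pure-gauge configuration. On each slice $\xi$ matters only modulo $\ker P$. On $\cW$ we have $\cC=-2nKf$ and $\cC_i=2nD_if$.

Given an arbitrary $\varphi$, we define $f$ and $\xi$ by
\be\label{fit}
2n(\Delta-K^2)f=D^i\cC_i+K\cC,\qquad
P^*P\,\xi=P^*(h_{ij},\,\vartheta-d\,f),
\ee
where $P^*$ is the $L^2$ adjoint and $\xi\perp\ker P$. The first equation has a unique solution because $K\not\equiv0$. The second is a least-squares problem, solved in app.~\ref{a:ell}. We then set
\be\label{I}
I\equiv\big(h_{ij}-s_{ij}[\xi],\ \ \kappa_{ij}-T_{ij}[\xi]-fg_{ij}\big).
\ee
For a configuration of the form \eqref{W}, eqs.~\eqref{fit} return its own $f$, and its own $\xi$ up to a Killing vector. Thus $I$ vanishes exactly on $\cW$, and $\varphi\leftrightarrow(I;f,\xi,\alpha,\beta_i)$ is instantaneous in both directions.

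In particular, $I$ is invariant under all linearized diffeomorphisms. It represents the pair formed by $h_{ij}$ and the traceless part of $\kappa_{ij}$, modulo gauge transformations, and plays the role of Bardeen's variables.

\subsection{The action on $\cW$}

We now evaluate $S$ on $w\in\cW$. In $S_0$ we can subtract the gauge transformation $\xi$. This leaves $h_{ij}=0$, $\kappa_{ij}=fg_{ij}$, with lapse $\alpha-\alpha_\xi$ and shift $\beta-\beta_\xi$. From \eqref{ADM},
\be
S_0[w]=\int dV\big[\,dn f^2+2nKf(\alpha-\alpha_\xi)-2n(\beta^i-\beta^i_\xi)D_if\,\big].
\ee
We integrate $\beta^i_\xi D_if$ by parts and apply \eqref{dK} to the pure-gauge perturbation. Adding the mass term, and writing $s_{ij}=s_{ij}[\xi]$, we get
\be\label{SW1}
S[w]=\int dV\Big[dnf^2+\alpha(2nKf+m^2s)-nfs'+2nf\,\delta_\xi K
-2n\beta^iD_if+\frac{m^2}{2}\beta_i\beta^i-\frac{m^2}{4}(s_{ij}s^{ij}-s^2)\Big].
\ee
The coefficient of $\alpha$ suggests the variable
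\be\label{eta}
\eta\equiv\xi+cf\nu,\qquad c\equiv n/m^2 .
\ee
With $\tilde s_{ij}=s_{ij}[\eta]$ we have $s_{ij}=\tilde s_{ij}-2cfK_{ij}$ and $2nKf+m^2s=m^2\tilde s$. The other terms of \eqref{SW1} become
\begin{align}
-nfs'&\simeq n\tilde s\,(f'+Kf)+nc\,(K'-K^2)f^2,\nonumber\\
2nf\,\delta_\xi K&\simeq 2nf\,\delta_\eta K+2nc\,D_ifD^if
-nc\Big[\frac{\Delta N}{N}+2d\sigma-2K_{ij}K^{ij}\Big]f^2,\nonumber\\
-2n\beta^iD_if+\frac{m^2}{2}\beta_i\beta^i&=\frac{m^2}{2}\tilde\beta_i\tilde\beta^i-2nc\,D_ifD^if,\nonumber\\
-\frac{m^2}{4}(s_{ij}s^{ij}-s^2)&=-\frac{m^2}{4}(\tilde s_{ij}\tilde s^{ij}-\tilde s^2)
+nf(K^{ij}\tilde s_{ij}-K\tilde s)-nc\,(K_{ij}K^{ij}-K^2)f^2 .
\end{align}
Here $\tilde\beta_i=\beta_i-2cD_if$, and $\simeq$ means equality after integration by parts. The gradients of $f$ cancel. By \eqref{bg}, the coefficient of $f^2$ is
\be
dn+nc\Big[K'-\frac{\Delta N}{N}+K_{ij}K^{ij}-2d\sigma\Big]=dn\,\frac{M^2}{m^2}\equiv Z .
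\ee
The only remaining time derivative multiplies $\tilde s$, and is absorbed in $\tilde\alpha=\alpha+cf'+\tilde s/4$. We obtain
\be\label{SW}
S[w]=\int dV\Big[Zf^2+2nf\,\cD\eta-\frac{m^2}{4}s_{ij}[\eta]s^{ij}[\eta]
+\frac{m^2}{2}\tilde\beta_i\tilde\beta^i+m^2\tilde\alpha\,s[\eta]\Big].
\ee
This identity is the central step. The change of variables from $(f,\xi,\alpha,\beta)$ to $(f,\eta,\tilde\alpha,\tilde\beta)$ is triangular, hence admissible, and \eqref{SW} contains no time derivatives. The factor $M^2$ is the one that governs the constraint algebra in \cite{Bengtsson,DW}.

The fields $f$ and $\tilde\beta_i$ are algebraic. Eliminating them leaves, on each slice,
\be\label{B}
-B(\eta)+m^2\!\int\! N\sqrt g\,\tilde\alpha\,s[\eta],\qquad
B(\eta)=m^2\!\int\! N\sqrt g\,\Big[\frac{n}{dM^2}(\cD\eta)^2+\frac14s_{ij}[\eta]s^{ij}[\eta]\Big].
\ee
For $M^2>0$ the form $B$ is a sum of squares and vanishes only on $\ker P$. The multiplier $\tilde\alpha$ imposes the constraint on $s[\eta]$. We show in app.~\ref{a:ell} that this problem has a unique smooth solution for any smooth source, given by an instantaneous operator. Therefore all the fields in $\cW$ are non-dynamical.

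\subsection{The reduced action}

To compute $S_{\rm red}$ we may start from any configuration with the given $I$. We choose one with
\be\label{rep}
m^2\tau=\cC,\qquad m^2\beta_i=\cC_i,\qquad\alpha=0 .
\ee
Such a $\varphi$ can be constructed instantaneously from $I$, because $\xi\mapsto s[\xi]$ has an instantaneous right inverse (app.~\ref{a:ell}) and $\cC$ is gauge invariant.

By \eqref{rep}, $S$ is stationary at $\varphi$ with respect to the lapse and the shift. Its first variation along $f$ is $2n\int dV fy$. Its first variation along a gauge transformation comes only from $S_m$, and equals $m^2\int dV\,\xi^\mu j_\mu$, with $j_\mu=\nabla^\nu h_{\mu\nu}-\nabla_\mu h$. Varying \eqref{Sm} with \eqref{gauge} gives the normal component
\be
\nu^\mu j_\mu=-\tau'+2K\alpha-K^{ij}h_{ij}+D_i\beta^i+2\beta^iD_i\ln N .
\ee
Since $y=g^{ij}\kappa_{ij}-K^{ij}h_{ij}-\delta K[h]$, eq.~\eqref{dK} yields
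\be
2y-\nu^\mu j_\mu=2\Theta,\qquad \Theta\equiv\vartheta+\frac12D_i\beta^i .
\ee
Substituting $\xi=\eta-cf\nu$, we find
\be
S[\varphi+w]=S[\varphi]+S[w]+\int dV\,(2nf\Theta+m^2\eta^\mu j_\mu).
\ee
The last term vanishes if $\eta\in\ker P$ on every slice, since such a transformation changes only the lapse and shift. Eliminating $w$ with the help of \eqref{SW},
\be\label{Sred}
S_{\rm red}[I]=S[\varphi]+m^2\!\int\! dt\,\max_{s[\eta]=0}\int\! N\sqrt g\,
\Big[\eta^\mu j_\mu-\frac{n}{dM^2}(\cD\eta+\Theta)^2-\frac14s_{ij}[\eta]s^{ij}[\eta]\Big].
\ee

The term $S[\varphi]$ is at most linear in $\dot I$, and $\Theta$ contains no time derivative. By \eqref{rep}, the time derivatives in $m^2\eta^\mu j_\mu$ are $-A\,\cC'-X^i\cC_i'$, where now $\eta=(A,X)$. The part of the reduced Lagrangian quadratic in $\dot I$ is thus
\be\label{kin}
\max_{s[\eta]=0}\Big[-\int\! N\sqrt g\,(A\,\cC'+X^i\cC_i')-B(\eta)\Big]\ \geq\ 0 ,
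\ee
where $\eta$ is taken orthogonal to $\ker P$. The constraints of the massless theory have become the configuration variables of the additional modes. We have proved the following.

\medskip
\noindent\emph{Let $m^2>\max(0,n\sigma)$. On any slab of an Einstein spacetime foliated by regular closed Cauchy surfaces, all linearized diffeomorphisms are hidden symmetries of the canonical FP action. The reduced action \eqref{Sred} depends only on the invariant variables \eqref{I}. It is at most quadratic in their first time derivatives, and its quadratic part is non-negative. Every spacelike Cauchy surface can be moved into such a slab by an arbitrarily small deformation.}
\medskip

As a check, take a scalar mode of momentum $p\neq0$ in flat space. We can choose $\kappa_{ij}=0$ and $h_{ij}=2\Phi(\delta_{ij}-\hat p_i\hat p_j)+\ell\,\hat p_i\hat p_j$. Then $\cC=-2np^2\Phi$, eq.~\eqref{rep} fixes $\ell$, and $\Theta=0$. The maximum in \eqref{Sred} gives $dn\dot\Phi^2$, while $S[\varphi]$ gives $-dn(p^2+m^2)\Phi^2$. This is the flat-space action of \cite{JMM}.

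\section{Radiative degrees of freedom in de~Sitter space}\label{s:dS}

We now take $N=1$ and $g_{ij}=a^2\delta_{ij}$ on $\mathbb R^d$, with $\dot a/a=H>0$. We consider one real Fourier mode with ${\bf k}\neq0$, set $p=|{\bf k}|/a$, and write its action as $\int dt\,a^d\cL$. An instantaneous operator is now a smooth function of $t$.

\subsection{Scalar sector}

We follow the parametrization of \cite{JMM},
\be
h_{00}=2\psi,\qquad h_{0i}=\partial_i\gamma,\qquad
h_{ij}=-2a^2\phi\,\delta_{ij}+\Big(\partial_i\partial_j-\frac1d\delta_{ij}\partial_l\partial_l\Big)\lambda ,
\ee
and define
\be
L=p^2\lambda,\qquad \Phi_0=-\phi+\frac{L}{2d},\qquad
\Phi=\Phi_0+H\Big(\gamma-\frac{\dot L}{2p^2}\Big),\qquad \Upsilon=\dot\Phi_0+H\psi .
\ee
The variables $(\Phi,\Upsilon,\Phi_0,L)$ are admissible, since these relations can be solved for $\lambda,\phi,\gamma,\psi$ without integration. The scalar gauge transformations shift $\Phi_0$ by $HA$ and $L$ by $-2p^2C$, and leave $\Phi$ and $\Upsilon$ fixed. In these variables the metric Lagrangian of \cite{JMM} is
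\be
\cL=-dn\Upsilon^2-\frac{2n}{H}p^2\Phi\Upsilon
+m^2\Big[dn\phi^2+2d\phi\psi+\frac12p^2\gamma^2-\frac{n}{4d}L^2\Big].
\ee
After integration by parts, the bracket becomes
\be
-d\Phi_0^2-\frac{2d}{H}\Phi_0\Upsilon+\frac1H\Phi_0\dot L+L\Big(\frac{\Upsilon}{H}+\Phi_0\Big)+\frac12p^2\gamma^2,
\qquad \gamma=\frac{\Phi-\Phi_0}{H}+\frac{\dot L}{2p^2}.
\ee
The only time derivative is $\dot L$. We replace it by a new field $V$ and add $\Pi(\dot L-V)$. After a shift of $\Pi$, the fields $\Pi$ and $V-\dot L$ form a decoupled non-dynamical pair, so this step does not affect whether a reduction exists. We introduce
\be
u=p^2\Phi+dH\Upsilon,\qquad v=p^2\Phi,\qquad e=\Phi_0+\frac{u}{dH^2},\qquad b=\gamma+\frac{2\Phi_0}{H},
\ee
of which $u$ and $v$ are gauge invariant. Then
\begin{align}
\cL&=\frac{M^2}{dH^4}u^2+\frac{n}{dH^2}v^2+\frac{m^2}{2}p^2b^2-dm^2e^2
+m^2L\Big(e-\frac{v}{dH^2}\Big)+\Pi(\dot L-V),\nonumber\\
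V&=2p^2b-\frac{2p^2}{H}e+\frac{2p^2}{dH^3}u-\frac2Hv .
\end{align}
Eliminating $b$ and $e$ gives
\be\label{Luv}
\cL=\frac{M^2}{dH^4}u^2+\frac{n}{dH^2}v^2-\frac{2p^2}{dH^3}\Pi u+\frac{2dH\Pi-m^2L}{dH^2}\,v
+\Pi\dot L-\frac{2p^2}{m^2}\Pi^2+\frac{(m^2L+2p^2\Pi/H)^2}{4dm^2}.
\ee
In the canonical action the trace of $y_{ij}$ decouples. Its traceless part, $(D_iD_j-g_{ij}\Delta/d)\chi$, adds to \eqref{Luv} the term
\be\label{chi}
-\frac nd\,p^4\chi^2 .
\ee
Its sign is opposite to that of the terms in $u^2$ and $v^2$, so it can cancel either of them. This gives two natural radiative variables.

\subsubsection{A variable with a Klein-Gordon action}

We trade $\chi$ for
\be\label{q}
q\equiv\Phi+\frac{dH}{p^2}\Upsilon-\frac{\sqrt n\,H^2}{M}\,\chi .
\ee
The term \eqref{chi} becomes $-M^2(u-p^2q)^2/(dH^4)$. Thus $u$ is a Lagrange multiplier, which sets $\Pi=M^2q/H$. Eliminating $v$ as well, we get
\be
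\cL\simeq-\frac{m^2M^2}{4dnH^2}L^2-L\big[\dot\Pi+(dH-r)\Pi\big]
-\Big(\frac{np^4}{dm^2M^2}+\frac{2p^2}{m^2}+\frac dn\Big)\Pi^2,
\qquad r\equiv\frac{p^2}{dH}+\frac{m^2}{nH}.
\ee
Now $L$ is algebraic, and its elimination gives
\be
\cL=Z\Big\{\big[\dot q+(dH-r)q\big]^2-\Big(r^2-\frac{2p^2}{d}-\frac{m^2}{n}\Big)q^2\Big\}.
\ee
The first square is equivalent to $\dot q^2+(r^2-dHr+\dot r)q^2$, with $\dot r=-2p^2/d$. Hence
\be\label{KGq}
\cL_{\rm red}=dn\,\frac{M^2}{m^2}\,\big[\dot q^2-(p^2+m^2)q^2\big].
\ee
This is the action obtained in \cite{JMM} for the non-local variable $\Omega$. The variable $q$, in contrast, is time-local, makes no reference to an initial time, and is invariant for arbitrary $A$ and $C$. It tends to $\Phi_0$ as $H\to0$.

\subsubsection{The canonical Bardeen potential}

The potential $\Phi$ contains the shear potential $\gamma-\dot L/2p^2$ of the metric. If we compute the shear from the momentum instead, we obtain $\Phi_c=\Phi-H\chi$. This is the variable selected by the construction of sect.~\ref{s:main}.

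With $v_c=p^2\Phi_c$, the term \eqref{chi} is $-n(v-v_c)^2/(dH^2)$. Now $v$ is the multiplier, and it sets $m^2L=2dH\Pi+2nv_c$. After eliminating $u$,
\be
\cL\simeq-\frac{nW}{dm^2M^2}\Pi^2+\frac{2n}{m^2}\Pi\Big(\dot v_c+Hv_c+\frac{p^2v_c}{dH}\Big)-\frac{nM^2}{dH^2m^2}v_c^2,
\qquad W\equiv p^4+d^2H^2M^2 .
\ee
Eliminating $\Pi$ and integrating by parts once more gives
\be\label{Phic}
\cL_{\rm red}=Z\,\frac{p^4}{W}\Big\{(\dot\Phi_c-H\Phi_c)^2-\Big(p^2+M^2-\frac{4dH^2M^2p^2}{W}\Big)\Phi_c^2\Big\}.
\ee
So Bardeen's potential does describe the helicity-0 mode in de~Sitter space, provided that it is defined on phase space.

The function $W$ also follows from \eqref{B}. For a scalar mode with $s[\eta]=0$ the integrand of $B$ is $nm^2WA^2/(dM^2)$. For $M^2<0$ it vanishes at some time for every mode, so the Higuchi bound is really needed for the elimination of sect.~\ref{s:main}.

\subsection{Vector and tensor sectors}

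Let $\beta$ and $x$ be the amplitudes, in an orthonormal frame, of a transverse shift and of a transverse $X_i$ with $h_{ij}=2D_{(i}X_{j)}$. The invariant combination is $\Xi=\beta-\dot x+Hx$, and the metric Lagrangian is
\be\label{Lvec}
\cL=\frac12p^2\Xi^2+\frac{m^2}{2}(\beta^2-p^2x^2).
\ee
The transverse mode $y_{ij}=D_{(i}\chi_{j)}$, of amplitude $\chi_V$, adds $-p^2\chi_V^2/2$. In terms of the invariant $q_V=p(\Xi-\chi_V)$,
\be
\cL\simeq p\,q_V\beta+p\,x(\dot q_V+dHq_V)-\frac12q_V^2+\frac{m^2}{2}(\beta^2-p^2x^2).
\ee
Both $\beta$ and $x$ are algebraic. Since $(\dot q_V+dHq_V)^2\simeq\dot q_V^2$, we find
\be\label{KGv}
\cL_{\rm red}=\frac{1}{2m^2}\big[\dot q_V^2-(p^2+m^2)q_V^2\big].
\ee
Up to normalization, $q_V$ is the transverse part of $\cC_i$, and it is the helicity-1 coordinate of \cite{DW}. The computation also holds for $H=0$. The tensor modes are already invariant and have a KG action with the same mass.

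\subsection{Why the momenta are needed}\label{s:nogo}

We now ask whether the metric action alone could give such a result. Suppose that, in the scalar or in the vector sector and on some time interval, it reduces as in \eqref{split} to a single gauge-invariant variable $Q$. Suppose also that $Q$ has a second-order action with non-vanishing kinetic coefficient. We allow arbitrary smooth coefficients and any finite number of time derivatives in the definition of $Q$.

Write $z=(u,v)$ in the scalar sector and $z=\Xi$ in the vector sector. The other admissible variables, $(\Phi_0,L)$ or $x$, can be shifted arbitrarily by gauge transformations at fixed $z$. Hence $Q={\cal P}z$, where ${\cal P}$ is a non-zero differential operator in $t$.

We add the source term $\int dt\,a^dJQ$, with $J$ of compact support, and compute the retarded response in two ways. In the reduced theory $Q={\cal G}J$, where ${\cal G}$ is the retarded Green operator of a second-order equation. It is compact on $L^2$ of a bounded closed interval.

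In the original theory the source couples to $z$ through $\hat J={\cal P}^\dagger J$. In \eqref{Luv}, $z$ enters algebraically, with the positive definite matrix
\be
E={\rm diag}\Big(\frac{M^2}{dH^4},\ \frac{n}{dH^2}\Big).
\ee
Therefore $z=-E^{-1}\hat J/2$ plus terms linear in $(L,\Pi)$. These two fields obey a regular first-order system whose source is linear in $\hat J$ and contains no derivative of it. The unique retarded solution is
\be
z=-\frac12E^{-1}\hat J+{\cal V}\hat J,
\ee
where ${\cal V}$ is a Volterra operator with bounded kernel, hence compact. The same formula holds in the vector sector, with $E=p^2/2$. Indeed, introducing a momentum for $x$ turns \eqref{Lvec} into
\be
\cL=\frac12p^2\Xi^2+\Pi\,\Xi+\Pi(\dot x-Hx)-\frac{\Pi^2}{2m^2}-\frac{m^2}{2}p^2x^2 .
\ee

Admissible changes of variables preserve supports in time, so the two responses agree:
\be\label{contr}
\langle J,{\cal G}J\rangle-\langle\hat J,{\cal V}\hat J\rangle=-\frac12\langle\hat J,E^{-1}\hat J\rangle .
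\ee
Let $l$ be the order of ${\cal P}$, and let $\rho\not\equiv0$ be supported where its leading coefficient is non-zero. Take $J=\omega^{-l}\rho(t)\cos\omega t$ and let $\omega\to\infty$. Both $J$ and $\hat J$ tend weakly to zero, so the left-hand side of \eqref{contr} tends to zero by compactness. But $\|\hat J\|$ stays bounded away from zero, and so does the right-hand side. This is a contradiction, and we conclude the following.

\medskip
\noindent\emph{In de~Sitter space with $m^2>nH^2$, the scalar sector of the metric action has no time-local reduction to one gauge-invariant variable with a regular second-order action. The same holds for the vector sector, for any $H\geq0$.}
\medskip

Thus no better choice of metric variable can remove the limitations of \cite{JMM} in these two cases. The obstruction is the contact term $E^{-1}$. In the scalar sector it vanishes as $H\to0$, which is why flat space is an exception.

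\section{Including the non-linearities}\label{s:NL}

We return to the setting of sect.~\ref{s:main}, and assume in addition that the background $\bar g$ has no Killing vector. Consider the Einstein-Hilbert action plus a potential whose expansion in $h=g-\bar g$ starts with \eqref{Sm}. This includes the dRGT model with reference metric $\bar g$, for all values of its couplings.

We add the decoupled quadratic term in $y_{ij}$ of eq.~\eqref{S}, which does not change the dynamics. We work with formal power series in $(h,y)$, each term of which depends at time $t$ on finitely many time derivatives of the fields at $t$. Diffeomorphisms act as $g\to\exp(\pounds_\xi)g$ and leave $y_{ij}$ fixed.

Let $\xi[h,y]$ be the linear functional defined by \eqref{fit}. Since now $\ker P=0$, it changes by $\epsilon$ under a linearized diffeomorphism with parameter $\epsilon$. The equations
\be
g=\exp(\pounds_\xi)\,\hat g,\qquad \xi[\hat g-\bar g,\,y]=0
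\ee
therefore determine $\xi$ and $\hat g$ uniquely, order by order, with no integration in time. By the Baker-Campbell-Hausdorff formula the formal diffeomorphisms form a group. Uniqueness then implies that $\hat g$ is the same for all metrics in an orbit. Hence
\be
\hat I\equiv I[\hat g-\bar g,\,y]
\ee
is invariant to all orders.

Let $w$ consist of $\xi$ and of the fields $f,\alpha,\beta_i$ of $(\hat g-\bar g,y)$. At linear order $(h,y)\to(\hat I,w)$ is admissible, so it is invertible as a formal series. The equation for $w$ has the form
\be
{\cal A}\,w=(\text{terms linear in }\hat I)+(\text{terms of higher order in }\hat I,w),
\ee
where ${\cal A}$ is the Hessian of $S$ on $\cW$. We have shown that ${\cal A}^{-1}$ is time-local. Iteration therefore gives a unique series $w_*(\hat I)$, time-local at each order. Substituting it in the action, we obtain a functional of $\hat I$ alone.

Thus, \emph{on these backgrounds the hidden symmetry extends to the non-linear diffeomorphisms, to all orders of perturbation theory.} This is a statement about formal series. It does not use the absence of the Boulware-Deser ghost, and the number of time derivatives in the vertices may grow with the order.

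\section{Conclusions and summary}\label{s:concl}

The hidden symmetry of \cite{JMM} is one case of a general property of the canonical FP action. On an Einstein background, consider the pure-gauge fields together with the lapse, the shift and the trace of the momentum. Their action is
\be
\int dV\Big[dn\frac{M^2}{m^2}f^2+2nf\,\cD\eta-\frac{m^2}{4}s_{ij}s^{ij}+\frac{m^2}{2}\tilde\beta_i\tilde\beta^i+m^2\tilde\alpha\,s\Big],
\ee
and contains no time derivatives. Above the Higuchi bound, and on a generic closed slice, all these fields can be eliminated. The result, eq.~\eqref{Sred}, is invariant under every linearized diffeomorphism and has the non-negative kinetic term \eqref{kin}. When there is no Killing vector, the same elimination works order by order in the dRGT model.

In de~Sitter space the helicity-0 mode is described by
\be
q=\Phi+\frac{dH}{p^2}\Upsilon-\frac{\sqrt n\,H^2}{M}\chi,\qquad
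\cL_{\rm red}=dn\frac{m^2-nH^2}{m^2}\big[\dot q^2-(p^2+m^2)q^2\big],
\ee
or by the canonical Bardeen potential, with the action \eqref{Phic}. The vector modes have the invariant action \eqref{KGv}. No time integral and no condition on the gauge functions is needed. With the metric alone, such a reduction is impossible in both sectors.

Three questions are not settled here. We have not treated non-compact inhomogeneous slices, for which fall-off conditions must be specified. We have not shown that an entire spacetime can always be foliated by regular slices. Finally, we make no claim on the convergence of the series of sect.~\ref{s:NL}.

\appendix

\section{The elliptic problems on a slice}\label{a:ell}

On a closed slice, integration by parts gives
\be
\int\!\sqrt g\;|2D_{(i}X_{j)}|^2=2\int\!\sqrt g\,\big[|DX|^2+(D_iX^i)^2-{}^{(d)}\!R_{ij}X^iX^j\big].
\ee
Thus $s_{ij}[\xi]$ controls $X$ in the Sobolev space $H^1$, up to $\|\xi\|_{L^2}$. By \eqref{defP}, $\cD\xi$ then controls $\Delta A$. Hence
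\be\label{est}
\|A\|_{H^2}+\|X\|_{H^1}\leq C\big(\|P\xi\|_{L^2}+\|\xi\|_{L^2}\big).
\ee
By Rellich's theorem, $\ker P$ is finite-dimensional, and the last term can be dropped for $\xi\perp\ker P$. The same estimate shows that $\dim\ker P$ cannot increase under a small deformation of the slice.

The forms $\|P\xi\|^2$ and $B(\xi)$ are therefore coercive on $(H^2\times H^1)/\ker P$. The Lax-Milgram theorem solves the second equation in \eqref{fit}.

Next, $s:H^2\times H^1\to L^2$ is onto when $K\not\equiv0$. Given a function $F$, take $A=\mu K$, with the constant $\mu$ fixed by $\int\sqrt g\,(F-2KA)=0$. Then take $X_i=D_i\psi$, where $\psi$ is the solution with zero mean of $2\Delta\psi=F-2KA$. This gives $s[\xi]=F$ and defines an instantaneous right inverse.

Now add to \eqref{B} smooth sources for $\tilde\alpha$ and $\eta$, the latter annihilating $\ker P$. The equation for $\tilde\alpha$ fixes $s[\eta]$, which defines a non-empty closed affine subspace. On this subspace the functional has a unique maximum modulo $\ker P$, by coercivity. Since $s$ is onto, there is a unique Lagrange multiplier $\tilde\alpha\in L^2$.

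For smoothness, assign the weights $(2,1,0)$ to $(A,X,\tilde\alpha)$ and to their equations. For a covector $\zeta\neq0$, the principal part of $P$ is
\be
(A,X)\mapsto\big(2i\zeta_{(i}X_{j)},\ -|\zeta|^2A+iK^{ij}\zeta_iX_j\big),
\ee
which is injective. So the principal symbols of $P^*P$ and of $B$ are positive definite. The symbol of the system for $(\eta,\tilde\alpha)$ is a definite matrix bordered by the non-zero functional $\zeta_iX^i$, and is invertible. Both systems are elliptic in the sense of Douglis and Nirenberg \cite{DN}, so their solutions are smooth.

The operators depend smoothly on $t$. On a regular foliation their kernels are spanned by the restrictions of a fixed basis of Killing vectors. Their inverses on the complement of the kernel therefore depend smoothly on $t$ as well.

\section{Regular slices are generic}\label{a:generic}

The condition $K\not\equiv0$ is open. It is also dense, because the operator \eqref{dxiK} does not vanish identically. The condition on $\ker P$ is open, since $\dim\ker P$ cannot increase under small deformations and is never smaller than the number of independent Killing vectors. It remains to show that this condition is dense.

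In a given open set of slices, choose a slice $\Sigma$ that minimizes $\dim\ker P$. The dimension is then constant near $\Sigma$. Let $\xi\in\ker P$ on $\Sigma$ and write $T_{ij}=T_{ij}[\xi]$. By the theorem on Killing initial data, it is enough to prove that $T_{ij}=0$. Since $s_{ij}[\xi]=0$ and $\delta_\xi K=0$, the identity $\cC=0$ for pure-gauge data gives
\be\label{KT}
K^{ij}T_{ij}=0 .
\ee

Choose any positive function $N$ on $\Sigma$, and foliate a neighborhood with zero shift and initial lapse $N$. The kernels of $P$ have constant dimension, so they depend smoothly on $t$. We can therefore extend $\xi$ to a spacetime vector field that lies in $\ker P$ on every slice. The perturbation $\pounds_\xi g$ solves the linearized Einstein equations, and has $\delta g_{ij}=0$ and $\delta K=0$ for all $t$.

Let $\upsilon=(\delta N,\delta N^i)$ be its lapse and shift on $\Sigma$. We linearize the evolution equations
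\be
\dot g_{ij}=2NK_{ij}+2D_{(i}N_{j)},\qquad
\dot K=\Delta N+(d\sigma-K_{ij}K^{ij})N+N^iD_iK .
\ee
Using \eqref{KT}, we get $s_{ij}[\upsilon]=-2NT_{ij}$ and $\delta_\upsilon K=0$. Using \eqref{KT} again,
\be\label{range}
P\upsilon=(-2NT_{ij},\,0).
\ee
Thus \eqref{range} is solvable for every positive $N$. By linearity it is solvable for every smooth $N$.

In a coordinate chart take $N_\omega=\rho\cos(\omega x^2)$, where $x^2$ is the second coordinate and $\rho$ has compact support. Let $\upsilon_\omega\perp\ker P$ be the corresponding solution. By \eqref{est} it is bounded in $H^2\times H^1$. Since $N_\omega$ tends weakly to zero as $\omega\to\infty$, every weak limit of $\upsilon_\omega$ lies in $\ker P$ and is orthogonal to it. Hence $\upsilon_\omega\to0$ in $L^2$, by Rellich's theorem.

Now contract $s_{ij}[\upsilon_\omega]=-2N_\omega T_{ij}$ with $N_\omega e^ie^j$, where $e=\partial/\partial x^1$, and integrate over $\Sigma$. The divergence $D_i(N_\omega e^ie^j)$ is bounded uniformly in $\omega$, because $e$ annihilates $x^2$. After integration by parts the left-hand side therefore tends to zero. The right-hand side tends to $-\int\sqrt g\,\rho^2\,T_{ij}e^ie^j$. Since $\rho$ and the chart are arbitrary, $T_{ij}=0$.

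\end{document}
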